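# A short proof of the boundary controllability of the KdV–KdV Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capistrano-Filho, Pazoto and Rosier proved that the KdV–KdV Boussinesq system on an interval of non-critical length is locally exactly controllable in $L^2$, in any time, by one Neumann control. We give a short self-contained proof that uses no adjoint system, Fourier transform or complex analysis. It shows that the damped linear flow is a strict contraction at every positive time, and then adds a forward and a backward damped solution. We also prove their stabilization theorem and their classification of critical lengths, which we extend to every set of boundary controls.

## 1. Introduction

On $(0,T)\times(0,L)$, consider the Bona–Chen–Saut system of KdV–KdV type

$$
\begin{cases}
\eta_t+v_x+(\eta v)_x+v_{xxx}=0,\qquad v_t+\eta_x+vv_x+\eta_{xxx}=0,\\
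\eta(t,0)=\eta(t,L)=\eta_x(t,0)=0,\qquad v(t,0)=v(t,L)=0,\quad v_x(t,L)=g_2(t).
\end{cases}\tag{1}
$$

Write $w=(\eta,v)$. Let $H=L^2(0,L)^2$, with norm $\|\cdot\|$, and let $V=H^1_0(0,L)^2$, with norm $\|w\|_V=\|w_x\|$. Put

$$
E_T=C([0,T];H)\cap L^2(0,T;V),\qquad 
\mathcal N=\Big\{\tfrac{2\pi}{\sqrt3}\sqrt{k^2+kl+l^2}:\ k,l\ge1\text{ integers}\Big\}.
$$

The main results of [CPR] are its Theorems 1.1 and 1.2, restated here. All references to [CPR] are to the arXiv version.

**Theorem 1.** *Let $T>0$ and $L\notin\mathcal N$. There is $\delta>0$ such that, whenever $\|w^0\|,\|w^1\|\le\delta$, there are $g_2\in L^2(0,T)$ and a solution $w\in E_T$ of (1) with $w(0)=w^0$ and $w(T)=w^1$.*

**Theorem 2.** *Let $L\notin\mathcal N$ and $\alpha>0$. There are $\delta,\mu,C>0$ with the following property. If $\|w^0\|\le\delta$, then (1) with $g_2=-\alpha\eta_x(\cdot,L)$ and $w(0)=w^0$ has a unique solution in $E_T$ for every $T$, and*

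$$\|w(t)\|+\sqrt t\,\|w(t)\|_{H^1}\le Ce^{-\mu t}\|w^0\|\qquad(t>0).$$

### Previous work

The set $\mathcal N$ was discovered by Rosier [Ro] for the scalar KdV equation. Pazoto and Rosier [PR] stabilized the KdV–KdV system under other boundary conditions. To my knowledge, the only proof of Theorems 1 and 2 is the one in [CPR]. For Theorem 1 it has five parts.

1. Observability of the undamped group in $H_0^1$ is reduced to a spectral problem, using interpolation spaces, trace estimates and compactness–uniqueness.
2. That problem concerns two entire functions with five free coefficients. It is solved by the Paley–Wiener method, a lemma imported from [Ro], and a case analysis of multiple roots.
3. Well-posedness is proved for a damped problem with inhomogeneous boundary data, and for its adjoint.
4. A second compactness–uniqueness argument gives $L^2$ observability of that adjoint, and duality gives linear controllability.
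5. A fixed-point argument treats the nonlinearity.

The details of the last step, and the nonlinear part of Theorem 2, are omitted there. Capistrano-Filho, Cerpa and Gallego [CCG] later rederived the linear $H^1_0$ observability inequality. They used Rosier's lemma applied to $\eta+v$, Ingham's inequality, and the eigenvalue asymptotics in the appendix of [CPR].

### What is new

The proof of Theorem 1 occupies Sections 2–4. Beyond elementary functional analysis and linear ODE theory, it uses only the Lumer–Phillips theorem. It quotes no result on KdV or from control theory.

- One statement replaces both observability inequalities: the damped semigroup satisfies $\|S(T)\|<1$ for every $T>0$.
- The spectral problem, including Rosier's lemma, is settled by observing that one overdetermined eigenfunction makes *every* solution of the ODE quasi-periodic.
- The controlled trajectory is given by a formula, so there is no inhomogeneous boundary problem to solve.

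Section 5 proves Theorem 2. Section 6 is needed for neither theorem. It reproves the twelve-case table of critical lengths for the linear system [CPR, Theorem 3.2] and extends it to all 63 sets of controls. It avoids the eigenvalue asymptotics and the two numerical computations used in [CPR].

Several ingredients are borrowed. The damping and the multiplier $x$ are used as in [Ro, CPR]. The invariant subspace argument goes back to [BLR]. Combining forward and backward damping is Russell's principle [Ru]. The smoothing argument in Section 5 is in the spirit of [PR].

## 2. The damped semigroup

We use complex scalars in spectral arguments. All evolution operators below preserve real functions. Put

$$P=\partial_x+\partial_x^3,\qquad J(\eta,v)=(v,\eta),\qquad \mathcal A=-JP,\qquad Q(w,\tilde w)=-\big(\eta\tilde v,\tfrac12v\tilde v\big)_x .$$

The equations in (1) read $w_t=\mathcal Aw+Q(w,w)$, and

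$$\|Q(w,\tilde w)\|\le C\big(\|w\|_\infty\|\tilde w\|_V+\|w\|_V\|\tilde w\|_\infty\big)\le C\|w\|_V\|\tilde w\|_V.\tag{2}$$

In particular, $Q:E_T\times E_T\to L^1(0,T;H)$ is bounded.

For $\varphi,\eta,v\in H^3\cap H^1_0(0,L)$, integration by parts gives

$$2\operatorname{Re}\int_0^L\bar\varphi\,P\varphi\,dx=|\varphi'(0)|^2-|\varphi'(L)|^2,\qquad \operatorname{Re}(\mathcal Aw,w)=\operatorname{Re}\big[v'\bar\eta'\big]_0^L,\tag{3}$$

$$2\operatorname{Re}(\mathcal Aw,xJw)=\|w\|^2-3\|w\|_V^2+L|w'(L)|^2.\tag{4}$$

For $\alpha\ge0$, let $A_\alpha$ be $\mathcal A$ on the dense domain

$$D(A_\alpha)=\{w\in(H^3\cap H^1_0)^2:\ \eta'(0)=0,\ v'(L)=-\alpha\eta'(L)\}.$$

By (3),

$$\operatorname{Re}(A_\alpha w,w)=-\alpha|\eta'(L)|^2\le 0,\tag{5}$$

so $1-A_\alpha$ is injective. The solutions of the ODE $w-\mathcal Aw=f$ form a six-dimensional affine space, and the domain imposes six linear conditions. Injectivity therefore implies surjectivity. By the Lumer–Phillips theorem, $A_\alpha$ generates a contraction semigroup.

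**Meaning of the boundary conditions.** Suppose $w\in E_T$ satisfies $w_t=\mathcal Aw+f$ in distributions, with $f\in L^1(0,T;H)$. For $\chi\in C_c^\infty(0,T)$, put $w^\chi=\int\chi(t)w(t)\,dt$. Then $\mathcal Aw^\chi=-w^{\chi'}-f^\chi\in H$, so $w^\chi\in (H^3)^2$. The traces $w_x(\cdot,0)$ and $w_x(\cdot,L)$ are thus well defined distributions in $t$, depending continuously on $(w,f)$. We understand the Neumann conditions in this sense.

For any $\alpha\ge0$, such a solution is determined by $w(0)$, $f$, $\eta_x(\cdot,0)$ and $(v_x+\alpha\eta_x)(\cdot,L)$. Indeed, mollify the difference of two solutions in time. The result is a classical solution of $w_t=A_\alpha w$, whose norm is nonincreasing by (5). Removing the mollification shows that the difference vanishes. In particular, our solutions agree with those of [CPR, Section 4], which are limits of classical solutions.

Now fix $\alpha>0$ and write $S(t)=e^{tA_\alpha}$. For Theorem 1, any $\alpha>0$ will do.

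**Lemma 3.** *For $a\in H$ and $f\in L^1(0,T;H)$, put*

$$w(t)=S(t)a+(\mathcal Df)(t),\qquad (\mathcal Df)(t)=\int_0^tS(t-s)f(s)\,ds.$$

*Then $w_t=\mathcal Aw+f$, $\ \eta_x(\cdot,0)=0$, $\ v_x(\cdot,L)=-\alpha\eta_x(\cdot,L)$, and*

$$\|w\|_{E_T}+\|w_x(\cdot,L)\|_{L^2(0,T)}\le C_T\big(\|a\|+\|f\|_{L^1(0,T;H)}\big).\tag{6}$$

*Moreover, $S(T)$ is compact for every $T>0$.*

*Proof.* First let $a\in D(A_\alpha)$ and $f=0$. Integrating (5) and (4) in time gives

$$\int_0^T|w_x(t,L)|^2dt\le\frac{1+\alpha^2}{2\alpha}\|a\|^2,$$

$$3\int_0^T\|w\|_V^2\,dt=\int_0^T\big(\|w\|^2+L|w_x(t,L)|^2\big)dt-\big[(w,xJw)\big]_0^T .$$

Since $\|w(t)\|\le\|a\|$, this proves (6). Minkowski's inequality extends (6) to $f\in C([0,T];D(A_\alpha))$, for which $w$ is still a classical solution. The general case follows by density.

For compactness, let $a_n\rightharpoonup0$ and $w_n(t)=S(t)a_n$. The embedding $H\subset V'$ is compact, so $w_n(t)\to0$ in $V'$ for each $t$. By (6) and dominated convergence,

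$$T\|S(T)a_n\|^2\le\int_0^T\|w_n\|^2dt\le\|w_n\|_{L^2(0,T;V)}\|w_n\|_{L^2(0,T;V')}\to0.\qquad\blacksquare$$

## 3. Strict contraction

For $\lambda\in\mathbb R$, consider on the whole line the equation

$$\varphi'''+\varphi'+i\lambda\varphi=0.\tag{7}$$

Let $U_\lambda$ be the space of solutions with $\varphi(0)=\varphi(L)=0$. Call $\lambda$ *resonant, with multiplier $c$,* if every solution of (7) satisfies $\varphi(x+L)=c\varphi(x)$.

**Lemma 4.**

*(a) Every $\varphi\in U_\lambda$ has $|\varphi'(0)|=|\varphi'(L)|$. If these vanish for some $\varphi\ne0$, then $\lambda$ is resonant.*

*(b) A resonant $\lambda$ exists if and only if $L\in\mathcal N$. The multipliers that occur are the numbers $e^{-2\pi i(2k+l)/3}$, where $(k,l)$ represents $L$ in the definition of $\mathcal N$.*

*Proof.* (a) The equality follows from (3). If both sides vanish, the Cauchy data of $\varphi$ at $0$ and at $L$ are nonzero multiples of $(0,0,1)$. By uniqueness for (7), $\varphi(x+L)=c\varphi(x)$ for some $c$. Differentiating gives the same relation for the solutions $\varphi'$ and $\varphi''$. Now $\varphi,\varphi',\varphi''$ vanish at $0$ to orders exactly $2,1,0$, so they form a basis of solutions.

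(b) Resonance means that the roots $r_1,r_2,r_3$ of $r^3+r+i\lambda$ are simple and all satisfy $e^{r_jL}=c$. A multiple root is excluded because the quotient of the solutions $xe^{rx}$ and $e^{rx}$ is not periodic. The roots sum to zero, so after ordering them by imaginary part,

$$r_1=-\frac{2\pi i(2k+l)}{3L},\qquad r_2=r_1+\frac{2\pi ik}L,\qquad r_3=r_2+\frac{2\pi il}L$$

with integers $k,l\ge1$. Three such imaginary numbers are the roots of $r^3+r+i\lambda$ for some real $\lambda$ exactly when

$$1=r_1r_2+r_2r_3+r_3r_1=-\frac16\sum_{j<n}(r_j-r_n)^2=\frac{4\pi^2(k^2+kl+l^2)}{3L^2}.\qquad\blacksquare$$

**Proposition 5.** *If $L\notin\mathcal N$, then $\|S(T)\|<1$ for every $T>0$.*

*Proof.* Suppose $\|S(T)\|=1$. For $t>0$ put

$$K_t=\{a:\|S(t)a\|=\|a\|\}=\ker\big(1-S(t)^*S(t)\big).$$

These spaces decrease with $t$. By compactness they are finite-dimensional, and $K_T\neq\{0\}$. Hence $K_s=K_t\ne\{0\}$ for some $0<s<t\le T$.

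For $0\le\tau\le t-s$ we have $S(\tau)K_t\subset K_s=K_t$. So $S$ restricts to a semigroup on the finite-dimensional space $K_t$, which therefore contains an eigenvector $w=(\eta,v)$ of $A_\alpha$. Since $\|S(t)w\|=\|w\|$, its eigenvalue is $i\lambda$ with $\lambda$ real.

By (5), $\eta'(L)=0$, and then $v'(L)=0$ too. The functions $\eta\pm v$ lie in $U_{\pm\lambda}$, have zero derivative at $L$, and are not both zero. Lemma 4 gives $L\in\mathcal N$, a contradiction. $\blacksquare$

## 4. Proof of Theorem 1

We use the contraction principle in the following form.

**(FP)** If $B$ is a bounded bilinear map on a Banach space and $4\|B\|\,\|y\|<1$, then $w=y+B(w,w)$ has a solution with $\|w\|\le2\|y\|$.

Let $R(\eta,v)=(\eta,-v)$, so that $R\mathcal A=-\mathcal AR$. For $a,b\in H$ and $f\in L^1(0,T;H)$, set

$$w(t)=S(t)a+R\,S(T-t)b+(\mathcal Df)(t).\tag{8}$$

By Lemma 3, $w\in E_T$ solves $w_t=\mathcal Aw+f$, with $\eta_x(\cdot,0)=0$ and $w_x(\cdot,L)\in L^2(0,T)^2$.

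Put $M=RS(T)$. The conditions $w(0)=w^0$ and $w(T)=w^1$ read

$$a+Mb=w^0,\qquad b+Ma=R\big(w^1-(\mathcal Df)(T)\big).$$

By Proposition 5, $\|M\|<1$, so a Neumann series solves this system. Formula (8) then defines a bounded linear map

$$\Lambda:H\times H\times L^1(0,T;H)\to E_T,\qquad (w^0,w^1,f)\mapsto w .$$

By (2) and (FP), the equation

$$w=\Lambda(w^0,w^1,0)+\Lambda\big(0,0,Q(w,w)\big)$$

has a solution in $E_T$ when $w^0$ and $w^1$ are small. This $w$ joins $w^0$ to $w^1$ and solves (1) with the control $g_2:=v_x(\cdot,L)\in L^2(0,T)$. $\blacksquare$

## 5. Proof of Theorem 2

We use the standard interpolation identities on an interval [LM, Chapter 1, Theorems 9.6 and 11.6]:

$$[L^2,H^3]_{1/3}=H^1,\qquad [L^2,H_0^3]_{1/3}=H_0^1.\tag{9}$$

**The linear estimate.** The domain $D(A_\alpha)$ contains $(H_0^3)^2$, and its graph norm is equivalent to the $H^3$ norm. So $S(t)$ is bounded from $H$ to $H$ and from $(H_0^3)^2$ to $(H^3)^2$, uniformly in $t$. By (9), it is uniformly bounded from $V$ to $(H^1)^2$. For $a\in D(A_\alpha)$ and $0<t\le1$, writing $S(t)=S(t-s)S(s)$ and using (6) gives

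$$t\|S(t)a\|_V^2\le C\int_0^t\|S(s)a\|_V^2\,ds\le C\|a\|^2 .$$

This extends to all $a\in H$ by density. Since $\|S(1)\|<1$, we have $\|S(t)\|\le Ce^{-2\mu t}$ for some $\mu>0$. Writing $S(t)=S(1)S(t-1)$ for $t\geq1$, we obtain

$$\|S(t)a\|+\sqrt t\,\|S(t)a\|_V\le Ce^{-\mu t}\|a\|\qquad(t>0).\tag{10}$$

**Existence and decay.** Let $Z$ be the Banach space of $w\in C([0,\infty);H)$, with values in $V$ for $t>0$, such that

$$\|w\|_Z=\sup_{t>0}e^{\mu t}\big(\|w(t)\|+\sqrt t\,\|w(t)\|_V\big)<\infty .$$

By (2) and the inequality $\|w\|_\infty^2\le2\|w\|\|w\|_V$,

$$\|Q(w,\tilde w)(s)\|\le Cs^{-3/4}e^{-2\mu s}\|w\|_Z\|\tilde w\|_Z .$$

Together with (10), this yields

$$\|\mathcal DQ(w,\tilde w)\|_Z\le C\|w\|_Z\|\tilde w\|_Z\ \sup_{t>0}\int_0^t\sqrt{\frac t{t-s}}\;s^{-3/4}e^{-\mu s}\,ds .$$

The supremum is finite. The range $s<t/2$ contributes at most $\sqrt2\int_0^\infty s^{-3/4}e^{-\mu s}ds$, and the rest at most $Ct^{1/4}e^{-\mu t/2}$.

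For small $w^0$, (FP) gives a solution of $w=S(\cdot)w^0+\mathcal DQ(w,w)$ with $\|w\|_Z\le C\|w^0\|$. This is the required estimate. Since $Q(w,w)\in L^1(0,\infty;H)$, Lemma 3 shows that $w$ lies in every $E_T$ and solves the closed-loop system.

**Uniqueness.** Suppose two solutions $w,\tilde w\in E_T$ agree at a time $t_0<T$. By the linear uniqueness of Section 2, both satisfy Duhamel's formula from $t_0$. With $Y=L^2(t_0,t_0+\tau;V)$, estimates (6) and (2) give

$$\|w-\tilde w\|_Y\le C_T\big(\|w\|_Y+\|\tilde w\|_Y\big)\|w-\tilde w\|_Y .$$

So they agree on $[t_0,t_0+\tau]$ for small $\tau$, and by continuation up to time $T$. $\blacksquare$

## 6. All critical lengths of the linear system

Consider $w_t=\mathcal Aw$ with

$$\eta(t,0)=h_0,\quad\eta(t,L)=h_1,\quad\eta_x(t,0)=h_2,\qquad v(t,0)=g_0,\quad v(t,L)=g_1,\quad v_x(t,L)=g_2 .$$

A nonempty set $I$ of these six controls is active, and the others are zero. The *Neumann* controls are $g_2$ and $h_2$. The other four are *Dirichlet* controls.

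The dimension count of Section 2 applies to both $1\pm A_0$. Hence $A_0$ is skew-adjoint, and its resolvent is compact. Put $X_s=D(|A_0|^{s/3})=[H,D(A_0)]_{s/3}$, and let $X_{-s}$ be its dual with pivot space $H$. As in [CPR], take $s=2$, and also allow $s=1$ when $I\subset\{g_2,h_2\}$. Dirichlet controls lie in $L^2(0,T)$, and Neumann controls lie in $H^{(1-s)/3}(0,T)$.

We need three more sets of lengths.

- $\mathcal N_3$ is defined like $\mathcal N$, with the extra condition $3\mid 2k+l$.
- $\mathcal R=\{\pi\sqrt{p^2+pq+q^2}:\ p,q\in\frac12+2\mathbb Z,\ p\ne q\}$.
- $\mathcal G$ consists of the $L>0$ with $L^2=-(a^2+ab+b^2)$, where $a,b,-a-b$ are distinct complex numbers satisfying, for some $c\in\{i,-i\}$,

$$F_c(a)=F_c(b)=F_c(-a-b)\in\mathbb C\setminus\{0\},\qquad F_c(a):=a\,\frac{e^a-c}{e^a+c}=a+\frac{2a}{ce^a-1}.$$

Our $\mathcal G$ is the set $\mathcal G\cup\mathcal G'$ of [CPR], with one clarification. That set is derived there under the hypothesis that the three numbers are distinct, but the printed definition omits this condition. We have restored it.

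**Theorem 6.** *For any $T>0$, the linear system fails to be exactly controllable in $X_{-s}$ in time $T$ if and only if one of the following holds:*

1. *$L\in\mathcal N$, and $I$ contains at most one Dirichlet control;*
2. *$L\in\mathcal N_3$, and the set of Dirichlet controls in $I$ is $\{g_0,g_1\}$ or $\{h_0,h_1\}$;*
3. *$L\in\mathcal R$ and $I\subset\{g_1,h_0\}$;*
4. *$L\in\mathcal G$ and $I\subset\{g_0,h_1\}$.*

For $|I|\le2$, this is Table 1 of [CPR].

*Proof.* For smooth real solutions $w$ and $z=(\theta,u)=e^{tA_0}z^0$, integration by parts gives

$$\frac d{dt}(w,z)=g_0\theta_{xx}(0)-g_1\theta_{xx}(L)+g_2\theta_x(L)+h_0u_{xx}(0)-h_1u_{xx}(L)-h_2u_x(0).$$

As in [CPR], this identity defines solutions by transposition. We identify each control with the trace $\gamma$ that it multiplies, and write $j\in\{1,2\}$ for the order of $\gamma$. Consider the two-sided estimate

$$\sum_{\gamma\in I}\|\gamma e^{tA_0}z^0\|^2_{H^{(s-j)/3}(0,T)}\asymp\|z^0\|_{X_s}^2 .\tag{11}$$

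Its upper bound says that the map from controls to final states is bounded. A bounded operator between Hilbert spaces is onto exactly when its adjoint is bounded below, so the lower bound is equivalent to exact controllability.

Call an eigenfunction of $A_0$ *invisible* if every $\gamma\in I$ vanishes on it. Steps 1 and 2 show that an invisible eigenfunction exists exactly in cases 1–4. Steps 3 and 4 show that the upper bound in (11) always holds, and that the lower bound holds exactly when there is no invisible eigenfunction.

### Step 1. The eigenfunctions

By Lemma 4(a), either $\lambda$ is resonant, or $U_\lambda$ is a line on which $\varphi\mapsto\varphi'(0)$ is injective. In both cases there is $c$ with $|c|=1$ such that $\varphi'(L)=c\varphi'(0)$ on $U_\lambda$.

The solutions of $A_0z=i\lambda z$ are the pairs $z=(\varphi+\bar\psi,\varphi-\bar\psi)$, with $\varphi,\psi\in U_\lambda$, that satisfy $\theta'(0)=u'(L)=0$. These two conditions are equivalent to

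$$\bar\psi'(0)=-\varphi'(0),\qquad(c+\bar c)\varphi'(0)=0 .\tag{12}$$

*Resonant $\lambda$.* Here $c^3=1$, so (12) says $\varphi'(0)=\psi'(0)=0$, and both Neumann traces vanish. The numbers $p=\varphi''(0)$ and $q=\bar\psi''(0)$ are free. Up to nonzero factors, the traces paired with $g_0,h_0,g_1,h_1$ are respectively

$$p+q,\qquad p-q,\qquad p+cq,\qquad p-cq .$$

Two of these forms are proportional exactly when $c=1$ and the pair is $\{g_0,g_1\}$ or $\{h_0,h_1\}$. By Lemma 4(b), an invisible eigenfunction with resonant $\lambda$ exists exactly in cases 1 and 2.

*Non-resonant $\lambda$.* Let $\varphi$ span $U_\lambda$, with $\varphi'(0)=1$, and put $m=\varphi''(0)$. The function $\bar\varphi(L-\cdot)$ lies in $U_\lambda$, so it equals $-\bar c\varphi$. Hence $\varphi''(L)=-c\bar m$.

By (12), $i\lambda$ is an eigenvalue exactly when $c=\pm i$. Its eigenspace is then spanned by $(\theta,u)=(i\operatorname{Im}\varphi,\operatorname{Re}\varphi)$, and

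$$|\theta'(L)|=|u'(0)|=1,\qquad|\theta''(L)|=|u''(0)|=|\operatorname{Re}m|,\qquad|\theta''(0)|=|u''(L)|=|\operatorname{Im}m|.\tag{13}$$

### Step 2. When $\operatorname{Re}m$ or $\operatorname{Im}m$ vanishes

By (13), cases 3 and 4 follow from three facts about non-resonant eigenvalues:

- $\operatorname{Re}m=0$ occurs if and only if $L\in\mathcal R$;
- $m$ is never zero;
- $\operatorname{Im}m=0$ occurs if and only if $L\in\mathcal G$.

Let $\Pi(r)=r^3+r+i\lambda$. For any solution of (7), even with complex $\lambda$, differentiation verifies Rosier's Fourier identity

$$\Big[e^{-rx}\big(\varphi''+r\varphi'+(r^2+1)\varphi\big)\Big]_0^L=-\Pi(r)\int_0^Le^{-rx}\varphi\,dx .\tag{14}$$

Apply it to the function $\varphi$ of Step 1. Every root of $\Pi$ is then a zero, of at least the same multiplicity, of

$$\Phi(r)=c(r-\bar m)-e^{rL}(r+m).$$

*Suppose $\operatorname{Re}m=0$.* Then $\Phi(r)=(c-e^{rL})(r+m)$. The first factor has only simple zeros, so two distinct roots $r_1,r_2$ of $\Pi$ satisfy $e^{r_1L}=e^{r_2L}=c$. That is, $Lr_1$ and $Lr_2$ lie in $c\pi(\frac12+2\mathbb Z)$. The equality $\Pi(r_1)=\Pi(r_2)$ gives $r_1^2+r_1r_2+r_2^2=-1$, so $L\in\mathcal R$. Moreover,

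$$\varphi(x)=\frac{e^{r_1x}-e^{r_2x}}{r_1-r_2},\qquad m=r_1+r_2,\qquad e^{mL}=c^2=-1 .$$

In particular, $m\neq0$.

Conversely, let $L=\pi\sqrt{p^2+pq+q^2}\in\mathcal R$, and take $r_1=i\pi p/L$ and $r_2=i\pi q/L$. These are roots of the same $\Pi$, with $\lambda$ real. The displayed $\varphi$ lies in $U_\lambda$, with $c=i$ and $m$ imaginary. This $\lambda$ is non-resonant because $c^3\ne1$.

*Suppose $\operatorname{Im}m=0$.* Then $\Phi(r)=-r(e^{rL}-c)-m(e^{rL}+c)$, which is nonzero wherever $e^{rL}=-c$. So $F_c(Lr)=-mL\ne0$ at the roots of $\Pi$, with multiplicity. If the roots are distinct, Vieta's formulas give $L\in\mathcal G$.

It remains to exclude a multiple root $r$. It would satisfy $3r^2+1=0$, so $Lr=c\xi$ with $\xi$ real, and the third root would be $-2r$. The function

$$f(y):=F_c(cy)=y\tan\Big(\frac\pi4-\frac y2\Big),\qquad f'(y)=\frac{\cos y-y}{2\cos^2(\frac\pi4-\frac y2)},$$

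would then satisfy $f'(\xi)=0$ and $f(\xi)=f(-2\xi)$. But $\cos\xi=\xi$ forces $0<\xi<\pi/4$, and then $f(\xi)>0>f(-2\xi)$.

Conversely, let $L\in\mathcal G$. Then $a/L$, $b/L$ and $-(a+b)/L$ are the roots of $\Pi$ for some $\lambda\in\mathbb C$. Put $m=-F_c(a)/L$, and let $\varphi$ solve (7) with Cauchy data $(0,1,m)$ at $0$. By (14), at these three distinct roots,

$$\varphi''(L)+r\varphi'(L)+(r^2+1)\varphi(L)=e^{rL}(r+m)=c(r-m).$$

So $\varphi$ has Cauchy data $(0,c,-cm)$ at $L$. The pair

$$(\theta,u)=\big(\varphi-c\varphi(L-\cdot),\ \varphi+c\varphi(L-\cdot)\big)$$

is then an eigenfunction of $A_0$ with $\theta''(0)=u''(L)=0$ and $u'(0)=2$. Hence $\lambda$ is real and non-resonant, and $\operatorname{Im}m=0$ by (13).

### Step 3. High frequencies

Since $(H_0^3)^2\subset D(A_0)\subset(H^3)^2$, (9) gives $\|z\|_{X_1}\asymp\|z\|_V$ on $D(A_0)$. For real $\lambda$ we have $\operatorname{Re}(i\lambda z,xJz)=0$. So (4) gives, for unit vectors $z\in D(A_0)$,

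$$\big|\,3\|z\|_V^2-1-L|\theta'(L)|^2\,\big|\le2L\|(A_0-i\lambda)z\|.\tag{15}$$

Take eigenfunctions for two distinct eigenvalues $i\lambda$ and $i\lambda'$. Some unit vector in their span has $\theta'(L)=0$. For that vector, (15) gives

$$\min(|\lambda|,|\lambda'|)^{2/3}\le C(1+|\lambda-\lambda'|).$$

Thus the gaps between consecutive eigenvalues tend to infinity.

Next apply (15) to a unit eigenfunction with $|\lambda|$ large. It gives $|\theta'(L)|\asymp|\lambda|^{1/3}$, so $\lambda$ is non-resonant. As $\lambda\to\pm\infty$, $\Pi$ has a root $r\sim\frac{\sqrt3\mp i}2|\lambda|^{1/3}$. The equation $\Phi(r)=0$ gives

$$|m+r|=e^{-L\operatorname{Re}r}|r-\bar m|=o(|r|+|m|).$$

Hence $m\sim-r$, and $|\operatorname{Re}m|\asymp|\operatorname{Im}m|\asymp|\lambda|^{1/3}$. By (13), each of the six traces satisfies

$$|\gamma z|\asymp|\lambda|^{j/3}\|z\|\qquad\text{when }A_0z=i\lambda z\text{ and }|\lambda|\text{ is large.}\tag{16}$$

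### Step 4. Summation

We use the Ingham–Haraux theorem [Ha; KL, Chapter 4]. It states that, for a strictly increasing sequence of real frequencies whose gaps tend to infinity, and for every $T>0$,

$$\Big\|\sum b_\lambda e^{i\lambda t}\Big\|_{L^2(0,T)}^2\asymp\sum|b_\lambda|^2 .$$

It also implies $\|f\|^2_{H^{1/3}(0,T)}\asymp\sum(1+|\lambda|)^{2/3}|b_\lambda|^2$ for $f=\sum b_\lambda e^{i\lambda t}$. To see this, use the squared seminorm

$$\int_0^T\tau^{-5/3}\|f(\cdot+\tau)-f\|^2_{L^2(0,T-\tau)}\,d\tau .$$

Apply the theorem to $f(\cdot+\tau)-f$, on $(0,T)$ for the upper bound, and on $(0,T/2)$ with $\tau<T/2$ for the lower bound. Then use $1+\int_0^{T'}\tau^{-5/3}|e^{i\lambda\tau}-1|^2d\tau\asymp(1+|\lambda|)^{2/3}$ with $T'=T$ and $T'=T/2$.

Now let $z^0=\sum z_\lambda$ be a finite sum with $A_0z_\lambda=i\lambda z_\lambda$. Such sums are dense in $X_s$. The two sides of (11) are comparable to

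$$\sum_\lambda\sum_{\gamma\in I}(1+|\lambda|)^{2(s-j)/3}|\gamma z_\lambda|^2\qquad\text{and}\qquad\sum_\lambda(1+|\lambda|)^{2s/3}\|z_\lambda\|^2 .$$

By (16), the terms with large $|\lambda|$ are comparable. Only finitely many eigenspaces remain, each of finite dimension. So the upper bound always holds, and the lower bound holds exactly when no eigenfunction is invisible. $\blacksquare$
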